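\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\surp}{surp}
\DeclareMathOperator{\trace}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that graphs with small MaxCut contain large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jin, Milojevi\'c and Tomon proved that a graph with $m$ edges and no clique of size $m^{1/2-\delta}$ has a cut of size at least $m/2+m^{1/2+\eps}$, where $\eps=\eps(\delta)>0$. We give a short, self-contained proof, in which any $\eps<\min\{\delta/11,1/62\}$ works. The new ingredient is a trace inequality for the entrywise square of a positive semidefinite matrix. It shows in one step that if a dense graph has no very negative eigenvalue, then a vertex set $U$ maximizing $e(U)/|U|^{7/4}$ is almost a clique.

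Their stability theorem for graphs with small MaxCut follows quickly as well.
\end{abstract}

\section{Introduction}

The \emph{MaxCut} of a graph $G$, written $\mathrm{mc}(G)$, is the largest number of edges running between the two sides of a bipartition of $V(G)$. If $G$ has $m$ edges, then a random bipartition shows that the \emph{surplus} $\surp(G)=\mathrm{mc}(G)-m/2$ is nonnegative. Edwards \cite{Edwards} proved that in fact $\surp(G)=\Omega(\sqrt m)$, and complete graphs attain this order of magnitude. It is therefore natural to ask whether every graph with surplus close to $\sqrt m$ contains a clique with close to $\sqrt m$ vertices.

\subsection{MaxCut in graphs without large cliques}

Alon \cite{Alon} showed that the minimum surplus of a triangle-free graph is $\Theta(m^{4/5})$. For $K_r$-free graphs, Alon, Bollob\'as, Krivelevich and Sudakov \cite{ABKS} conjectured an exponent larger than $3/4$, but for a long time the known exponents tended to $1/2$ as $r$ grew; see \cite{GJS}. Zhang \cite{Zhang} was the first to obtain an exponent above $1/2$ that does not depend on $r$, and Yip \cite{Yip} has since reached $0.614-o(1)$. At the other end of the scale, Balla, Hambardzumyan and Tomon \cite{BHT} proved that surplus $O(\sqrt m)$ forces a clique of size $\Omega(\sqrt m)$.

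Building on Zhang's work, Jin, Milojevi\'c and Tomon \cite{JMT} showed that a polynomial saving in the clique number already gives a polynomial gain in the surplus. The purpose of this paper is to give a simple proof of their theorem, which we state with an explicit dependence of $\eps$ on $\delta$.

\begin{theorem}\label{thm:maxcut}
Let $\delta>0$ and $0<\eps<\min\{\delta/11,1/62\}$, and let $m$ be sufficiently large. Every graph with $m$ edges and no clique of size $m^{1/2-\delta}$ has a cut of size at least $m/2+m^{1/2+\eps}$.
\end{theorem}

The shortest earlier route to such a result that we know of has two parts. A transference theorem of Janzer, Tomon and Yip \cite{JTY} reduces it to a statement about the smallest eigenvalue. We keep this part, and include its few lines of proof. The difficulty lies in the eigenvalue statement, which is due to Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. They use subspace compressions to prove a recursive inequality for the sum of the eigenvalues above a threshold, and solve this recursion. Then they raise the density in three phases: by passing repeatedly to neighbourhoods, by a structure theorem based on low-rank approximation, and by an analysis of triple Hadamard products. The original proof in \cite{JMT} also has several phases, and uses a theorem of \cite{Zhang} as a black box.

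\subsection{Cliques from the smallest eigenvalue}

We replace all of these steps with a direct proof of the following statement.

\begin{theorem}\label{thm:eigenvalue}
Let $\lambda\geq 1$ and $\kappa\geq 320\lambda^3$. If an $n$-vertex graph has at least $\kappa n^{7/4}/2$ edges and smallest eigenvalue at least $-\lambda$, then it contains a clique of size at least $\kappa^4/(6\lambda^2)$.
\end{theorem}

Results of this type in \cite{JMTZ,Yip} allow larger $\lambda$ and sparser graphs; we have chosen the exponents for simplicity. The argument has no iteration, and it uses only the spectral theorem and classical inequalities for real numbers.

Here is the idea. Let $A$ be the adjacency matrix. The matrix $M=A+\lambda I$ is positive semidefinite, and it agrees with its entrywise square $M\circ M$ off the diagonal. Consider the $\ell^{4/3}$-norm of the spectrum, divided by $n$. We prove that if this quantity is $x$ for $M$, then it is at least $x^2$ for $M\circ M$. The diagonal barely affects this norm, so $x^2\leq x+o(1)$, that is, $x\leq 1+o(1)$. Through H\"older's inequality, a vertex-by-vertex form of this bound produces a neighbourhood that is much denser than the graph, unless the graph is almost complete. In a subgraph maximizing $e(U)/|U|^{7/4}$ there is no such neighbourhood, so this subgraph is almost complete. A single test vector then finds a large clique in it.

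Exploiting the identity $A\circ A=A$ is an idea of Zhang \cite{Zhang}, and Hadamard products were used earlier in this area by R\"aty, Sudakov and Tomon \cite{RST}. Our trace inequality, Lemma \ref{lemma:trace}, is an analogue of the recursive inequality of \cite{JMTZ}, with a power of the eigenvalues in place of a threshold. Finding dense neighbourhoods from the third moment of the spectrum is also taken from \cite{Zhang,JMTZ}. What is new is that the trace inequality needs no iteration and loses no constant factor. This is why one application gives density $1-o(1)$, with a polynomially small error.

\subsection{Stability}

An $n$-vertex graph is \emph{$\mu$-close} to a disjoint union of cliques if it can be turned into one by adding or deleting at most $\mu n^2$ edges. Theorem \ref{thm:eigenvalue} also gives a quick proof of the second theorem of \cite{JMT}. For the optimal range of the surplus in this result, see \cite{Yip}.

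\begin{theorem}\label{thm:stability}
Let $\eps=1/100$ and let $n$ be sufficiently large. Every $n$-vertex graph with surplus at most $n^{1+\eps}$ is $n^{-\eps}$-close to a disjoint union of cliques.
\end{theorem}

After the preliminaries, Sections \ref{sect:dense} and \ref{sect:cliques} contain the proofs of Theorems \ref{thm:eigenvalue} and \ref{thm:maxcut}. Section \ref{sect:stability}, which is not needed for them, contains the proof of Theorem \ref{thm:stability}.

\section{Preliminaries}

We write $N(v)$ and $d(v)$ for the neighbourhood and the degree of a vertex $v$. For a vertex set $U$, we write $e(U)$ for the number of edges inside $U$ and $\one_U$ for its indicator vector. The all-ones vector is $\one$. The \emph{Hadamard product} $X\circ Y$ is the entrywise product of two matrices or two vectors.

If $M=\sum_i\mu_if_if_i^T$ is a positive semidefinite matrix with orthonormal eigenvectors $f_i$, then for real $p\geq 1$ we set $M^p=\sum_i\mu_i^pf_if_i^T$. Thus
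\begin{equation}\label{eq:diagonal}
(M^p)_{vv}=\sum_i\mu_i^p f_i(v)^2,\qquad\text{where }\sum_i f_i(v)^2=1.
\end{equation}
We write $\|M\|_p=(\trace M^p)^{1/p}$ for the $\ell^p$-norm of the spectrum of $M$.

A graph with adjacency matrix $A$ has smallest eigenvalue at least $-\lambda$ exactly when $M=A+\lambda I$ is positive semidefinite, and this property passes to induced subgraphs. In this case, the Cauchy--Schwarz inequality for the form $x^TMy$ gives, for every vertex $v$ and every vector $y$,
\begin{equation}\label{eq:CS}
(My)_v^2\leq \lambda\cdot y^TMy.
\end{equation}

The link between surplus and eigenvalues is the following form of the theorem of Janzer, Tomon and Yip \cite[Theorem 1.8]{JTY}. The proof is essentially theirs.

\begin{lemma}\label{lemma:transfer}
For every graph $G$ and every $\lambda>0$, there is a set $R$ of at most $4\surp(G)/\lambda$ vertices such that $G-R$ has no eigenvalue below $-\lambda$.
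\end{lemma}

\begin{proof}
The cut defined by $x\in\{-1,1\}^n$ has size $e(G)/2-x^TAx/4$. Since $x^TAx$ is affine in each coordinate, it follows that $-x^TAx\leq 4\surp(G)$ for all $x\in[-1,1]^n$.

Let $x$ minimize $Q(x)=x^T(A+\lambda I)x$ on $[-1,1]^n$, and let $R=\{v:|x_v|=1\}$. As $Q(x)\leq Q(0)=0$, we have $\lambda|R|\leq\lambda\|x\|^2\leq -x^TAx\leq 4\surp(G)$. If $y$ vanishes on $R$, then $x\pm ty\in[-1,1]^n$ for small $t>0$, so $2t^2Q(y)=Q(x+ty)+Q(x-ty)-2Q(x)\geq 0$. Hence $A+\lambda I$ is positive semidefinite on the complement of $R$.
\end{proof}

\section{Dense graphs with no very negative eigenvalue}\label{sect:dense}

The goal of this section is to find an almost complete subgraph. The next lemma says where to look.

\begin{lemma}\label{lemma:main}
Let $\lambda\geq 1$, and let $G$ be a graph with at least one edge and smallest eigenvalue at least $-\lambda$. Let $\kappa$ be the maximum of $2e(U)/|U|^{7/4}$ over nonempty $U\subseteq V(G)$, and let $U$ attain it. Then
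\[
|U|\geq\kappa^4\qquad\text{and}\qquad 2e(U)\geq \Big(1-\frac{20\lambda^2}{\kappa}\Big)|U|^2.
\]
\end{lemma}

We prepare the proof with the trace inequality and its consequence for graphs.

\begin{lemma}\label{lemma:trace}
If $M$ is an $n\times n$ positive semidefinite matrix and $p\geq 1$, then $M\circ M$ is positive semidefinite and
\[
(\trace M^p)^2\ \leq\ n\sum_v (M^p)_{vv}^2\ \leq\ n^p\trace\big((M\circ M)^p\big).
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, write $M=\sum_i\mu_if_if_i^T$ as above, and put
\[
c_{ij}=(\mu_i\mu_j)^p\qquad\text{and}\qquad z_{ij}=n\|f_i\circ f_j\|^2=n\sum_v f_i(v)^2f_j(v)^2.
\]
Then $\sum_{i,j} c_{ij}=(\trace M^p)^2$, and $\sum_{i,j} c_{ij}z_{ij}=n\sum_v(M^p)_{vv}^2$ by \eqref{eq:diagonal}. So the first inequality says that $\sum_{i,j} c_{ij}(z_{ij}-1)\geq 0$.

We have $M\circ M=WW^T$, where $W$ is the $n\times n^2$ matrix with columns $\sqrt{\mu_i\mu_j}\,f_i\circ f_j$. The matrix $X=W^TW$ has the same nonzero eigenvalues as $WW^T$, and its diagonal entries are $\mu_i\mu_jz_{ij}/n$. By \eqref{eq:diagonal} for $X$ and convexity, $(X^p)_{aa}\geq (X_{aa})^p$ for every index $a$. (This is a standard way to prove McCarthy's inequality \cite{McCarthy} for matrices of rank one.) Summing over $a$ and using Bernoulli's inequality in the form $z^p\geq z+(p-1)(z-1)$, we get
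\[
n^p\trace\big((M\circ M)^p\big)\geq\sum_{i,j}c_{ij}z_{ij}^p\geq\sum_{i,j}c_{ij}z_{ij}+(p-1)\sum_{i,j}c_{ij}(z_{ij}-1)\geq n\sum_v(M^p)_{vv}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:moment}
Let $A$ be the adjacency matrix of an $n$-vertex graph, and suppose that $M=A+\lambda I$ is positive semidefinite, where $\lambda\geq1$. Then
\[
\sum_v (M^{4/3})_{vv}^2\leq n^{5/3}\big(1+2\lambda^2n^{-1/4}\big)^{4/3}.
\]
\end{lemma}

\begin{proof}
Let $p=4/3$ and $T=\|M\circ M\|_p$. Lemma \ref{lemma:trace} gives $\|M\|_p\leq\sqrt{nT}\leq (n+T)/2$. On the other hand, $A$ is a $0/1$ matrix with zero diagonal, so $M\circ M=M+(\lambda^2-\lambda)I$. Each eigenvalue is thus shifted by at most $\lambda^2$, and the triangle inequality in $\ell^p$ gives
\[
T\leq\|M\|_p+\lambda^2n^{3/4}\leq\frac{n+T}{2}+\lambda^2n^{3/4}.
\]
Hence $T\leq n(1+2\lambda^2n^{-1/4})$. By Lemma \ref{lemma:trace} again, the sum in question is at most $n^{1/3}T^{4/3}$.
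\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
We may replace $G$ with $G[U]$. Let $n=|U|$, $q=2e(U)/n^2$ and $M=A+\lambda I$. Then $\kappa=qn^{1/4}\leq n^{1/4}$, which is the first assertion.

Fix a vertex $v$, and let $D_v=(M^2)_{vv}=d(v)+\lambda^2$. The maximality of $\kappa$ gives $2e(N(v))\leq\kappa\, d(v)^{7/4}$. As $\lambda\leq D_v^{3/4}$, it follows that
\[
(M^3)_{vv}=2e(N(v))+3\lambda d(v)+\lambda^3\leq\kappa D_v^{7/4}+3\lambda D_v\leq(\kappa+3)D_v^{7/4}.
\]
Since $2=\frac35\cdot\frac43+\frac25\cdot 3$, H\"older's inequality applied to \eqref{eq:diagonal} yields
\[
D_v^5\leq (M^{4/3})_{vv}^3\,(M^3)_{vv}^2\leq (M^{4/3})_{vv}^3\,(\kappa+3)^2D_v^{7/2}.
\]
Rearranging, $d(v)\leq D_v\leq(\kappa+3)^{4/3}(M^{4/3})_{vv}^2$. Now sum over $v$ and apply Lemma \ref{lemma:moment}. Using $n^{-1/4}\leq1/\kappa$ and $\kappa^{4/3}=q^{4/3}n^{1/3}$, we obtain
\[
qn^2\leq(\kappa+3)^{4/3}n^{5/3}\Big(1+\frac{2\lambda^2}{\kappa}\Big)^{4/3}
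=q^{4/3}n^2\Big(1+\frac3\kappa\Big)^{4/3}\Big(1+\frac{2\lambda^2}{\kappa}\Big)^{4/3}.
\]
Therefore $q\geq(1+3/\kappa)^{-4}(1+2\lambda^2/\kappa)^{-4}\geq e^{-20\lambda^2/\kappa}\geq 1-20\lambda^2/\kappa$.
\end{proof}

\section{Cliques in almost complete graphs}\label{sect:cliques}

It remains to pass from an almost complete graph to a clique. Test vectors built from one vertex and its (non-)neighbourhood are a standard tool for this range of densities; compare the bounds on the second eigenvalue of the complement in \cite{RST}.

\begin{lemma}\label{lemma:clique}
Let $\lambda\geq1$, and let $G$ be an $n$-vertex graph with smallest eigenvalue at least $-\lambda$ and $2e(G)\geq(1-\frac1{16\lambda})n^2$. Then $G$ contains a clique of size at least $n/(6\lambda^2)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of degree at least $(1-\frac1{8\lambda})n$. Since $\sum_v(n-d(v))\leq n^2/(16\lambda)$, we have $|X|\geq n/2$. Fix $v\in X$, and let $S$ be the set of its non-neighbours in $X\setminus\{v\}$. We claim that $|S|\leq 2\lambda^2$.

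Assume $S\neq\emptyset$, and let $y=\one/n-\one_S/|S|$ and $M=A+\lambda I$. Then $\|y\|^2=1/|S|-1/n$, and
\[
y^TAy=\frac{2e(G)}{n^2}+\frac{2e(S)}{|S|^2}-\frac{2}{n|S|}\sum_{u\in S}d(u)\leq 2-2\Big(1-\frac1{8\lambda}\Big)=\frac1{4\lambda}.
\]
Moreover, $(My)_v=(d(v)+\lambda)/n\geq 7/8$. So \eqref{eq:CS} gives $3/4<(7/8)^2\leq 1/4+\lambda^2/|S|$, proving the claim. Choosing vertices of $X$ greedily, we find a clique of size at least $|X|/(2\lambda^2+1)\geq n/(6\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigenvalue}]
The maximum in Lemma \ref{lemma:main} is at least $\kappa$. So there is a set $U$ with $|U|\geq\kappa^4$ and $2e(U)/|U|^2\geq 1-20\lambda^2/\kappa\geq 1-\frac1{16\lambda}$. Apply Lemma \ref{lemma:clique} to the subgraph induced by $U$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:maxcut}]
Let $s=m^{1/2+\eps}$, and suppose that $G$ has $m$ edges and $\surp(G)<s$. We find a clique of size $\Omega(m^{1/2-11\eps})$, which is enough since $11\eps<\delta$.

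Lemma \ref{lemma:transfer} with parameter $1/2$ gives a set $U$ of at most $8s$ vertices such that $G-U$ has no eigenvalue below $-1/2$. A single edge has eigenvalue $-1$, so $G-U$ has no edges. The cut $(U,V(G)\setminus U)$ then has size $m-e(U)$, and therefore $e(U)\geq m/2-s$.

Next, let $R$ be given by Lemma \ref{lemma:transfer} for $G$ with parameter $\lambda=256s^2/m=256m^{2\eps}$. At most $|R||U|\leq 32s^2/\lambda=m/8$ edges inside $U$ meet $R$. Thus, for large $m$, the graph $G[U\setminus R]$ has at most $8s$ vertices, at least $m/4$ edges, and smallest eigenvalue at least $-\lambda$. Set
\[
\kappa=\frac{m/2}{(8s)^{7/4}}=\Theta\big(m^{1/8-7\eps/4}\big).
\]
As $\eps<1/62$, we have $1/8-7\eps/4>6\eps$, so $\kappa\geq320\lambda^3$ for large $m$. Theorem \ref{thm:eigenvalue} now gives a clique of size at least $\kappa^4/(6\lambda^2)=\Omega(m^{1/2-11\eps})$.
\end{proof}

\section{Stability of graphs with small MaxCut}\label{sect:stability}

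Here we follow the outline of \cite{JMT,JMTZ}: take out large cliques, show that any two of them are almost completely joined or almost not joined, and show that being joined is transitive.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\lambda=n^{3\eps}$ and $k=\lceil n^{3/4}\rceil$. By Lemma \ref{lemma:transfer}, after deleting at most $4n^{1-2\eps}$ vertices, and with them $O(n^{2-2\eps})$ edges, we may assume that $M=A+\lambda I$ is positive semidefinite. Take a maximal family $C_1,\dots,C_t$ of disjoint cliques of size $k$, and let $Y$ be the set of uncovered vertices. Then $2e(Y)<n^{2-4\eps}$. Indeed, otherwise Theorem \ref{thm:eigenvalue} with $\kappa=n^{1/4-4\eps}$ finds a clique of size $n^{1-22\eps}/6\geq k$ in $Y$. By Cauchy--Schwarz, the number of edges meeting $Y$ is at most
\[
\one_Y^TM\one\leq\sqrt{(2e(Y)+\lambda n)(n^2+\lambda n)}=O(n^{2-2\eps}).
\]

Suppose that a vertex $v\notin C_i$ splits $C_i$ into nonempty sets $S$ of neighbours and $T$ of non-neighbours. For $y=\one_S/|S|-\one_T/|T|$ we have $(My)_v=1$ and $y^TMy=(\lambda-1)(1/|S|+1/|T|)$. So \eqref{eq:CS} gives $\min\{|S|,|T|\}\leq2\lambda^2$.

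Consequently, for $i\neq j$, each row and each column of the block $A[C_i\times C_j]$ is constant apart from at most $2\lambda^2$ entries. Choose $a,a'\in C_i$ and $b,b'\in C_j$ independently and uniformly at random. Comparing both $A_{ab}$ and $A_{a'b'}$ with $A_{ab'}$, we see that they differ with probability at most $\eta=8\lambda^2/k$. Fixing a suitable pair $(a',b')$ shows that the edge density between $C_i$ and $C_j$ is at most $\eta$ or at least $1-\eta$. Write $i\sim j$ in the second case, and also when $i=j$.

The relation $\sim$ is transitive. Indeed, if $i\sim j\sim\ell$ and $i\not\sim\ell$, then $x=\one_{C_i}-\one_{C_j}+\one_{C_\ell}$ satisfies
\[
x^TMx\leq 3(k^2+\lambda k)-4(1-\eta)k^2+2\eta k^2<0,
\]
which is impossible. For each equivalence class, turn the union of its cliques into one clique, and delete all other edges. In total, we have changed $O(n^{2-2\eps})+\eta n^2\leq n^{2-\eps}$ edges.
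\end{proof}

\end{document}
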